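# A short proof of the long-time motion law for a helical vortex filament

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Zhao proved that a helically symmetric Euler flow with vorticity concentrated near a helix stays concentrated, and rotates at the predicted speed, on every fixed time interval. We give a short proof of their theorem. An algebraic identity shows that one scalar kernel governs both the energy and the velocity of the centre of vorticity. Only an upper bound for this kernel is needed, and the theorem then follows by completing a square. The proof needs fewer hypotheses than the original one and gives constants independent of time.

## 1. Introduction

### The equation

Identify $\mathbb R^2$ with $\mathbb C$. Write $x\cdot y=\operatorname{Re}(x\bar y)$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\log^+=\max(\log,0)$. The helix through $y\in\mathbb C$ is
$$\gamma_y(a)=(e^{-ia}y,\,a)\in\mathbb C\times\mathbb R,\qquad |\gamma_y'|=\langle y\rangle .$$
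A function $w$ on the plane defines a helical vorticity field $\Omega$ by $\Omega(\gamma_y(a))=w(y)\gamma_y'(a)$. On the plane $x_3=0$, its Biot–Savart velocity is
$$U(x)=-\frac1{4\pi}\int_{\mathbb R^2}\int_{\mathbb R}\frac{(\gamma_x(0)-\gamma_y(a))\times\gamma_y'(a)}{|\gamma_x(0)-\gamma_y(a)|^3}\,da\;w(y)\,dy .$$
For such fields the three-dimensional Euler equation reduces to
$$\partial_tw+Hw\cdot\nabla w=0,\qquad Hw=U_1+iU_2+ix\,U_3,\tag{1}$$
and $Hw$ is divergence free [6]. The centre, the second moment and the energy are
$$p=\int x\,w\,dx,\qquad M=\int|x|^2w\,dx,\qquad E=\iint_{(\mathbb R^2\times\mathbb T)^2}G(X-Y)\,\Omega(X)\cdot\Omega(Y)\,dX\,dY .$$
Here $\mathbb T=\mathbb R/2\pi\mathbb Z$, and $G$ is the Green function of $-\Delta$ on $\mathbb R^2\times\mathbb T$. It is given by the classical sum over images (see [2] or [6, §2]),
$$4\pi G(X)=\frac1{|X|}+c_0+\sum_{k\ne0}\Big(\frac1{|X-2\pi ke_3|}-\frac1{2\pi|k|}\Big),\tag{2}$$
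where the value of the normalising constant $c_0$ plays no role.

The only theorem we quote is the following Cauchy theory, which the original proof also takes as given. Let $\mathcal X_m=\{w:\langle x\rangle^mw\in L^1\cap L^\infty(\mathbb R^2)\}$.

**Well-posedness and conservation laws** ([6], Theorem 1.1 with the comments after it, and Theorem 1.3, in the arXiv numbering). *For $w_0\in\mathcal X_2$, equation (1) has a unique weak solution $w\in L^\infty_{\rm loc}([0,\infty);\mathcal X_2)$. It is transported by an area-preserving flow, and it conserves $M$ and $E$.*

### Previous results

Let $\varepsilon$ be the thickness of the filament and put $L=\log(1/\varepsilon)$.

Dávila, del Pino, Musso and Wei [3] constructed special solutions concentrated near a rotating helix. Donati, Lacave and Miot [4] treated general concentrated data, including several helices, in domains of bounded cross-section and for times of order $1/L$.

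For a single helix in the whole space, Guo and Zhao [7, Theorem 1.1] reached every fixed interval $[0,T)$, with constants depending on $T$. To my knowledge, this is the best result in this setting and theirs is the only existing proof. That proof uses:

- asymptotic expansions of two singular integrals, and a case-by-case estimate of a third;
- two Gronwall arguments, for the fourth moment and for a truncated second moment;
- a level-set argument, after Turkington [8], to locate the core.

Guo, Jeong and Zhao [5] later proved an analogue for vortex rings that is global in time.

### The result

**Theorem.** *Let $\rho>0$, $A\ge1$ and $b=\sqrt{1+\rho^2}$. There is a constant $C=C(\rho,A)$ with the following property. Let $0<\varepsilon\le 1/e$, and let $w$ solve (1) with data $w_0\in\mathcal X_2$ satisfying*
$$0\le w_0\le \frac A{\varepsilon^{2}},\qquad \int w_0\,dx=1,\qquad |M-\rho^2|\le \frac AL,\qquad E\ge bL-A.\tag{3}$$
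*Then for every $t\ge0$ there is a point $q(t)$ such that*
$$\int_{|x-q(t)|>\varepsilon^{1-\alpha}}\langle x\rangle^2w(x,t)\,dx\le\frac C{\alpha L}\qquad\text{for all }0<\alpha<1,\tag{a}$$
$$|p(t)-q(t)|\le \frac CL,\qquad \big||p(t)|-\rho\big|\le\frac CL.\tag{b}$$
*Moreover, with $V=-L/(4\pi b)$,*
$$|\dot p-iVp|\le C\ \text{ for a.e. }t,\qquad |p(t)-e^{iVt}p(0)|\le Ct\ \text{ for all }t\ge0 .\tag{c}$$

Theorem 1.1 of [7] is the case $\rho=1$, $p(0)=1$. Indeed, its hypotheses include $w_0\in\mathcal X_4$, the first two conditions in (3), $M=1+O(\varepsilon)$ and $E=\sqrt2L+O(1)$. These imply (3). Its conclusions are (a), (b) and the second part of (c) for $t<T$, with $p^*_\varepsilon=q$ and $V=-\frac{\sqrt2}{8\pi}L$.

### What is new

The main contribution is the proof. The singular-integral analysis of [7] is replaced by a one-sided bound (Lemma 1) and the exact identity (9). The two Gronwall arguments and the level-set argument are replaced by the single fixed-time inequality (11).

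As a consequence, $C$ does not depend on time and $q$ does not depend on $\alpha$. The assumptions of [7] on the fourth moment and on the truncated second moment are not needed.

Some ideas are borrowed. Deducing concentration from energy goes back to Turkington [8] and, for rings, to Benedetto, Caglioti and Marchioro [1]. Symmetrising the velocity kernel is classical and is also done in [7]. Inequality (11) keeps the remainder in a Jensen inequality used in [7]. The observation that mass, second moment and energy alone control the weighted tail was made for rings in [5].

## 2. One kernel for the energy and the velocity

For $x\ne y$ and $a\in\mathbb R$, put
$$r=|x-y|,\qquad z=x-e^{-ia}y,\qquad d=|\gamma_x(0)-\gamma_y(a)|=\sqrt{|z|^2+a^2},$$
and define
$$J(x,y)=\frac12\int_{-\pi}^{\pi}\frac{da}{d}.$$
The distance $d$ is unchanged under $(x,y,a)\mapsto(y,x,-a)$, so $J$ is symmetric. We have
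$$d\ge|a|,\qquad d\ge\big||x|-|y|\big|,\qquad d\ge r/\langle y\rangle,\tag{4}$$
the last because $r\le|z|+|a||y|\le\langle y\rangle d$. In particular,
$$\int_{\mathbb R}\frac{da}{d^2}\le\int_{\mathbb R}\frac{da}{\max(|a|,\,r/\langle y\rangle)^2}=\frac{4\langle y\rangle}r.\tag{5}$$

**Lemma 1.** $\ \langle x\rangle J(x,y)\le\log^+(1/r)+4\langle x\rangle$.

*Proof.* Let $I_s=\{a\in[-\pi,\pi]:d<s\}$, so that $2J=\int_0^\infty|I_s|\,s^{-2}\,ds$. By (4), $I_s$ is empty for $s\le r/\langle y\rangle$.

If $a,a'\in I_s$ and $\tau=|a-a'|$, then $\tau<2s$ and
$$2s>|\gamma_y(a)-\gamma_y(a')|=\sqrt{\tau^2+4|y|^2\sin^2\tfrac\tau2}\ \ge\ 2\langle y\rangle\sin\tfrac\tau2\ \ge\ \langle y\rangle\Big(\tau-\frac{\tau^3}{24}\Big).$$
Hence $|I_s|\le 2s/\langle y\rangle+s^3/3$. Using this for $s<1$, and $|I_s|\le2\pi$ for $s\ge1$, we get
$$J\le\frac1{\langle y\rangle}\log^+\frac{\langle y\rangle}r+\frac1{12}+\pi\le\frac1{\langle y\rangle}\log^+\frac1r+4 ,$$
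since $\log\langle y\rangle\le\langle y\rangle/e$. Now exchange $x$ and $y$. ∎

**Lemma 2.** *Let $w\in\mathcal X_2$ be such that $d\mu=w\,dx$ is a probability measure, and set*
$$u(x)=\langle x\rangle\int J(x,y)\,d\mu(y).$$
*Then, with absolute implied constants,*
$$E=\int\langle x\rangle\,u\,d\mu+O\big((1+M)^2\big),\tag{6}$$
$$\int Hw\,d\mu=-\frac i{4\pi}\int\frac x{\langle x\rangle}\,u\,d\mu+O\big((1+M)^2\big).\tag{7}$$

*Proof.* The integrals involving $u$ converge by Lemma 1. Since $\int\langle x\rangle^2d\mu=1+M$, we may discard from any integral against $d\mu(x)\,d\mu(y)$ a kernel that is $O(\langle x\rangle^2\langle y\rangle^2)$.

*The energy.* In the definition of $E$, substitute $X=\gamma_x(s)$ and $Y=\gamma_y(s+a)$ with $s,a\in[-\pi,\pi]$. This substitution preserves volume, and $G$ is invariant under rotations about the vertical axis. Therefore
$$E=2\pi\iint\int_{-\pi}^{\pi}G(z,-a)\;\gamma_x'(0)\cdot\gamma_y'(a)\,da\,d\mu(x)\,d\mu(y).$$
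For $|X_3|\le\pi$, the $k$-th term of the sum in (2) has modulus at most $|X|/(2\pi^2k^2)$. Thus, for $|a|\le\pi$,
$$4\pi G(z,-a)=\frac1d+O(1+d)=\frac1d+O(\langle x\rangle\langle y\rangle).$$
The factor $\gamma_x'(0)\cdot\gamma_y'(a)$ has modulus at most $\langle x\rangle\langle y\rangle$ and equals $\langle x\rangle^2-x\cdot z$. Since $|z|\le d$, the integrand is $\langle x\rangle^2/(4\pi d)+O(\langle x\rangle^2\langle y\rangle^2)$. This proves (6).

*The velocity.* The cross product in the definition of $U$ is
$$(z,-a)\times(-ie^{-ia}y,\,1)=-\big(iz+ae^{-ia}y,\ z\cdot e^{-ia}y\big).$$
So $Hw(x)=\int H(x,y)\,d\mu(y)$, where
$$H(x,y)=\frac1{4\pi}\int_{\mathbb R}\frac{n(x,y,a)}{d^3}\,da,\qquad n(x,y,a)=iz+ae^{-ia}y+i\,(z\cdot e^{-ia}y)\,x .$$
The cross product has length at most $\langle y\rangle d$, so $|n|\le\langle x\rangle\langle y\rangle d$. By (5),
$$|H(x,y)|\le\langle x\rangle\langle y\rangle^2/r.\tag{8}$$
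This is integrable against $d\mu(x)\,d\mu(y)$ because $w\in\mathcal X_2$. We may therefore replace $H(x,y)$ by $\frac12(H(x,y)+H(y,x))$ in $\int Hw\,d\mu$.

The exchange $(x,y,a)\mapsto(y,x,-a)$ sends $z$ to $-e^{ia}z$, so
$$n(y,x,-a)=-ie^{ia}z-ae^{ia}x-i\,(z\cdot x)\,y .$$
Add this to $n(x,y,a)$ and use
$$2\,z\cdot e^{-ia}y=|x|^2-|y|^2-|z|^2,\qquad 2\,z\cdot x=|x|^2-|y|^2+|z|^2,\qquad |z|^2=d^2-a^2 .$$
The result is the identity
$$n(x,y,a)+n(y,x,-a)=i\Big[-\frac{x+y}2\,d^2+f(a)\,x+f(-a)\,y+\frac{|x|^2-|y|^2}2\,(x-y)\Big],\tag{9}$$
where $f(a)=1-e^{ia}+iae^{ia}+a^2/2$. Since $f(0)=0$ and $f'(a)=a(1-e^{ia})$, we have $|f(\pm a)|\le|a|^3/3\le d^3/3$.

Divide (9) by $d^3$ and integrate over $|a|\le\pi$.

- The first term gives exactly $-i(x+y)J$.
- The terms containing $f$ give $O(|x|+|y|)$.
- By (4) and (5), the last term gives at most $\frac12(|x|+|y|)\,r\int d^{-2}\,da\le2(|x|+|y|)\langle y\rangle$ in modulus.

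The range $|a|>\pi$ contributes $O(\langle x\rangle\langle y\rangle)$ to $H$, because $|n|/d^3\le\langle x\rangle\langle y\rangle/a^2$. Hence
$$H(x,y)+H(y,x)=-\frac i{4\pi}(x+y)\,J(x,y)+O(\langle x\rangle^2\langle y\rangle^2).$$
Integrating, and using the symmetry of $J$, gives (7). ∎

## 3. Proof of the theorem

Fix $t\ge0$ and let $d\mu=w(x,t)\,dx$. By the conservation laws, $w(\cdot,t)$ satisfies (3). From now on, constants depend only on $\rho$ and $A$. Note that $L\ge1$ and $M\le C$.

**Step 1: the basic inequality.** For $0<\alpha<1$ and $r>0$,
$$\log^+\frac1r\le L+\log^+\frac\varepsilon r-\alpha L\,\mathbf 1_{\{r>\varepsilon^{1-\alpha}\}}.$$
Also, for every $x$,
$$\int\log^+\frac{\varepsilon}{|x-y|}\,d\mu(y)\le\frac A{\varepsilon^2}\int_{|y|<\varepsilon}\log\frac\varepsilon{|y|}\,dy=\frac{\pi A}2 .$$
Put $c=4+\pi A/2$. Integrating Lemma 1 against $d\mu(y)$ shows that, for every $x$ and every $\alpha\in(0,1)$,
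$$D(x):=L+c\langle x\rangle-u(x)\ \ge\ \alpha L\;\mu\{y:|y-x|>\varepsilon^{1-\alpha}\}\ \ge\ 0.\tag{10}$$

Now complete the square. By (6), and since $\int\langle x\rangle^2d\mu=b^2+O(1/L)$,
$$\begin{aligned}\int\Big[\langle x\rangle D+\frac L{2b}\big(\langle x\rangle-b\big)^2\Big]d\mu
&=\int\Big[\frac L{2b}\big(\langle x\rangle^2+b^2\big)+c\langle x\rangle^2-\langle x\rangle u\Big]d\mu\\
&=bL-E+O(1)\ \le\ C.\end{aligned}\tag{11}$$
Both terms in the integrand on the left are nonnegative.

**Step 2: concentration.** Since $\mu$ is a probability measure, there is a point $q$ at which the integrand on the left of (11) is at most $C$. Thus $D(q)\le C$ and $|q|\le C$.

Let $S_\alpha=\{x:|x-q|>\varepsilon^{1-\alpha}\}$. By (10) at the point $q$, we have $\mu(S_\alpha)\le C/(\alpha L)$. Using (11) again,
$$\int_{S_\alpha}\langle x\rangle^2d\mu\le2b^2\mu(S_\alpha)+2\int(\langle x\rangle-b)^2d\mu\le\frac C{\alpha L}.$$
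This is (a).

**Step 3: position of the core.** Split the plane into $S_{1/2}$ and its complement. Since $|q|\le C$, (a) gives
$$\int\langle x\rangle\,|x-q|\,d\mu\le C\sqrt\varepsilon+C\int_{S_{1/2}}\langle x\rangle^2d\mu\le\frac CL .$$
It follows that $|p-q|\le C/L$ and
$$\big|M-|q|^2\big|\le\int(|x|+|q|)\,|x-q|\,d\mu\le \frac CL.$$
As $|M-\rho^2|\le A/L$ and $\rho>0$, we get $\big||q|-\rho\big|\le C/L$. This proves (b).

Since $|\langle x\rangle-b|\le\big||x|-\rho\big|\le|x-q|+\big||q|-\rho\big|$, we also obtain
$$\int|\langle x\rangle-b|\,d\mu\le\frac CL.\tag{12}$$

**Step 4: motion.** By the definition of $D$,
$$u-\frac Lb\langle x\rangle=c\langle x\rangle-D-\frac Lb\big(\langle x\rangle-b\big).$$
The three terms on the right are bounded in $L^1(\mu)$ by (3), (11) and (12), respectively. Since $|x|\le\langle x\rangle$, replacing $u$ by $L\langle x\rangle/b$ in (7) costs $O(1)$. Hence
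$$\int Hw\,d\mu=-\frac{iL}{4\pi b}\int x\,d\mu+O(1)=iVp+O(1).\tag{13}$$

It remains to identify the left side with $\dot p$. Test the weak form of (1) with $x\,\chi(x/R)$, where $\chi\in C_c^\infty(\mathbb R^2)$ equals $1$ near the origin. The gradients of these test functions are bounded uniformly in $R$. By (8), $\int|Hw|\,w\,dx$ is locally bounded in time. Letting $R\to\infty$, dominated convergence gives
$$p(t)-p(0)=\int_0^t\!\!\int Hw\;w\,dx\,ds.$$
So $p$ is locally Lipschitz, and (13) says that
$$\Big|\frac{d}{dt}\big(e^{-iVt}p\big)\Big|=|\dot p-iVp|\le C\quad\text{for a.e. }t.$$
Integrating in time proves (c). ∎

## 4. Remarks

**Standard data satisfy (3).** The triangle inequality and the symmetry of $d$ give $d\le r+\langle x\rangle|a|$. Hence $\langle x\rangle J\ge\log(1/r)$. Let $w_0=\varepsilon^{-2}\eta((x-\rho)/\varepsilon)$, where $\eta$ is a bounded, compactly supported probability density. On the support of $w_0$ we have $u\ge L-O(1)$ and $\langle x\rangle=b+O(\varepsilon)$. So (6) gives $E\ge bL-O(1)$. The other conditions are immediate.

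**Large times.** The bound $Ct$ in (c) carries no information once $t$ is large, but the differential inequality still does. For small $\varepsilon$, (b) gives $|p|\ge\rho/2$, so we can write $p=|p|e^{i\theta}$ with $\theta$ locally Lipschitz. Then
$$\dot\theta=\operatorname{Im}\frac{\dot p}p=-\frac{\log(1/\varepsilon)}{4\pi\sqrt{1+\rho^2}}+O(1)$$
almost everywhere, uniformly on $[0,\infty)$.

This $O(1)$ cannot be improved to $o(1)$ under (3). Replacing the parameter $\varepsilon$ by $\varepsilon/2$, with the same $w_0$, preserves (3) with a larger $A$ and changes $V$ by a nonzero constant.

## References

1. D. Benedetto, E. Caglioti and C. Marchioro, *On the motion of a vortex ring with a sharply concentrated vorticity*, Math. Methods Appl. Sci. 23 (2000), 147–168.
2. A. Bronzi, M. Lopes Filho and H. Nussenzveig Lopes, *Global existence of a weak solution of the incompressible Euler equations with helical symmetry and $L^p$ vorticity*, arXiv:1309.0275.
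3. J. Dávila, M. del Pino, M. Musso and J. Wei, *Travelling helices and the vortex filament conjecture in the incompressible Euler equations*, arXiv:2007.00606.
4. M. Donati, C. Lacave and E. Miot, *Dynamics of helical vortex filaments in non viscous incompressible flows*, arXiv:2403.00389.
5. D. Guo, I.-J. Jeong and L. Zhao, *Global dynamics of a single vortex ring*, arXiv:2602.20131.
6. D. Guo and L. Zhao, *Global well-posedness of weak solutions to the incompressible Euler equations with helical symmetry in $\mathbb R^3$*, J. Differential Equations 416 (2025), 806–868; arXiv:2301.01399.
7. D. Guo and L. Zhao, *Long time dynamics for helical vortex filament in Euler flows*, arXiv:2403.09071.
8. B. Turkington, *On the evolution of a concentrated vortex in an ideal fluid*, Arch. Rational Mech. Anal. 97 (1987), 75–87.
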